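\documentclass[12pt]{article}
\usepackage{amsfonts,amsmath,amssymb,amsthm}

\newtheorem{lemm}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{theo}{Theorem}

\renewcommand{\P}{\mathbf{P}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\X}{\mathbb{X}}
\newcommand{\hR}{\widehat{R}}
\newcommand{\SL}{\mathrm{SL}}

\begin{document}

\title{\textbf{Equidistribution of linear random walks on infinite-dimensional compact groups}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $R$ be a finitely generated commutative ring. We consider a random walk on $\SL_d(R)$ with a finite first moment, whose steps generate the elementary matrices over an ideal of finite index, and let it act on the compact group dual to $R^d$. Then the walk equidistributes from every starting point towards an explicit algebraic measure. This carries the equidistribution theorems known on the torus over to infinite-dimensional groups, such as those attached to the universal lattices, and shows that random linear cellular automata on $\Z^k$ randomize every configuration which obeys no linear recurrence. The moment condition cannot be weakened.
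\end{abstract}

\section{Introduction}

Let $R\neq 0$ be a finitely generated commutative ring with unit and let $\hR=\mathrm{Hom}(R,\mathbb{R}/\Z)$ be its dual. This compact group is an $R$-module for the operation $(ry)(s)=y(rs)$, so that $\SL_d(R)$ acts on $\X=\hR^d$ by matrix multiplication. Throughout, $d\geq2$. Given i.i.d.\ matrices $g_1,g_2,\dots$ with law $\mu$ on $\SL_d(R)$, the \emph{linear random walk} started from $x\in\X$ is
\[
X_n=G_nx,\qquad\text{where }G_n=g_n\cdots g_1 .
\]
The basic problem is to find the asymptotic distribution of $X_n$ for \emph{every} starting point $x$.

When $R=\Z$, the space $\X$ is the $d$-dimensional torus, and the problem goes back to the work of Furstenberg \cite{Fu98} on stiffness. Suppose that the support of $\mu$ generates a Zariski dense subgroup and that $x$ is irrational.
\begin{itemize}
\item If $\mu$ has an exponential moment, Bourgain, Furman, Lindenstrauss and Mozes \cite{BFLM} proved that $X_n$ converges in law to the Haar measure. Moreover, a large Fourier coefficient at time $n$ forces $x$ to be exponentially close to a rational point.
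\item If $\mu$ has finite support, Benoist and Quint \cite{BQ1,BQ3} proved that almost every trajectory is equidistributed, as part of a general theory on homogeneous spaces.
\end{itemize}
These results were later extended to other linear groups \cite{HdS}, to some nilmanifolds \cite{HLL}, and to walks with a first moment \cite{BdS}. In all these works the space is a finite-dimensional manifold, or a homogeneous space of a Lie group over local fields.

For most rings this is not so. If $R=\Z[t]$, then $\X$ is an infinite-dimensional torus. If $R=\F_p[t_1^{\pm1},\dots,t_k^{\pm1}]$, then $\X=(\F_p^d)^{\Z^k}$ and the elements of $\SL_d(R)$ are reversible linear cellular automata. Convergence to the Haar measure is then called randomization. It has been studied for the iterates of a single automaton, under mixing assumptions on the initial law \cite{Lind,PY,HST}.

Two works on general rings are closest to ours. Lavi and Levit \cite{LL} classified the measures on $\X$ which are invariant under the elementary matrices. The recent preprint \cite{St} studies stiffness, that is, the invariance of stationary measures, on general compact abelian groups. It derives stiffness from the equidistribution of polynomial families of matrices, and treats in this way semigroups containing a finite-index subgroup of $\SL_d$ over a countable domain. However, a list of the stationary measures does not say which of them is reached from a given point. The walk could spend much of its time near $0$, or near one of the many closed invariant subgroups of $\X$, and Theorem \ref{T3} below shows that this does happen for some $\mu$. On the torus, one rules it out by applying Furstenberg's theorem \cite{Fu63} in the tangent space at $0$. For rings such as $\Z[t]$ or $\F_p[t_1,t_2]$ there is no finite-dimensional tangent space, and to our knowledge the equidistribution problem has remained open.

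In this paper we solve it for all finitely generated rings and for walks which generate enough elementary matrices. Fix generators $t_1,\dots,t_k$ of $R$, write $t^\alpha$ for the monomials and $|\alpha|$ for their degrees, and set
\[
\|r\|=\min\Big\{\sum_\alpha|c_\alpha|2^{|\alpha|}\;:\;r=\sum_\alpha c_\alpha t^\alpha,\ c_\alpha\in\Z\Big\},
\qquad \|g\|=\sum_{i,j}\|g_{ij}\| .
\]
Let $\Gamma_+$ and $\Gamma$ be the semigroup and the group generated by the support of $\mu$. Let $E_{ij}$ be the matrix units and $e_{ij}(r)=1+rE_{ij}$ for $i\neq j$. Our assumptions are:
\begin{enumerate}
\item[(a)] There is an ideal $I_0$ of finite index such that $e_{ij}(r)\in\Gamma_+$ for all $r\in I_0$ and $i\ne j$.
\item[(b)] $\E[\log\|g_1\|]<\infty$.
\end{enumerate}
We call $\mu$ \emph{aperiodic} if the integers $n$ with $\P\{G_n=1\}>0$ have greatest common divisor $1$. When $d\geq 3$, the uniform law on the matrices $e_{ij}(\pm1)$, $e_{ij}(\pm t_l)$ is aperiodic and satisfies (a) and (b).

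We now describe the limit. Let $F$ be the submodule of those $y\in\hR$ for which $Ry$ is finite. These play the part of the rational points. For $x\in\X$, consider the ideal
\[
J=J(x)=\{r\in R: rx\in F^d\}
\]
and the equivariant map $\pi:\X\to\widehat J^{\,d}$ which restricts each coordinate to $J$. Since $R$ is Noetherian, $Jx$ is finite, so its annihilator $I$ has finite index. The coordinates of $x$ vanish on $IJ$, and $J/IJ$ is finite. Hence the $\Gamma$-orbit $O$ of $\pi(x)$ is finite. We denote by $\nu_x$ the average of the Haar probability measures on the cosets $\pi^{-1}(o)$, $o\in O$. These are the measures which appear in \cite{LL}. If $R$ is an infinite domain and $rx\neq0$ for all $r\neq0$, then $J=0$ and $\nu_x$ is the Haar measure of $\X$.

\begin{theo}\label{T1}
Assume (a) and (b). For every $x\in\X$,
\[
\frac1n\sum_{i<n}\delta_{X_i}\underset{n\to\infty}{\longrightarrow}\nu_x\quad\text{weakly, almost surely.}
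\]
If $\mu$ is aperiodic, then $X_n$ also converges in law to $\nu_x$.
\end{theo}

For example, take three layers of bits on $\Z^k$. At each step, choose two distinct layers and a vector of length $0$ or $1$ uniformly, and add to the first layer, modulo $2$, the translate of the second by this vector. By Theorem \ref{T1}, the configuration converges in law to independent fair bits if and only if the three initial layers satisfy no common non-trivial linear recurrence. A single non-zero bit is enough.

The convergence is uniform in the following sense. Put $\chi(u)=\exp(2\pi\sqrt{-1}\,u)$. The characters of $\X$ are $\chi_v(x)=\chi(\sum_ix_i(v_i))$ for $v\in R^d$. With $\langle\cdot\rangle$ the distance to $0$ in $\mathbb{R}/\Z$, we measure the distance to the origin by
\[
\rho(y)=\sup_\alpha 2^{-|\alpha|}\langle y(t^\alpha)\rangle\quad(y\in\hR),\qquad \rho(x)=\max_i\rho(x_i)\quad(x\in\X).
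\]

\begin{theo}\label{T2}
Assume (a) and (b), and let $\mu$ be aperiodic. There is $c>0$ with the following property. For every $\delta>0$, there are an integer $n_0$ and a finite set $\mathcal Q\subset R$ generating an ideal of finite index such that, for all $n\geq n_0$, $x\in\X$ and $v\in R^d$,
\[
\big|\E[\chi_v(G_nx)]\big|>\delta\quad\Longrightarrow\quad\rho(qv_ix)<e^{-cn}\ \text{ for all $q\in\mathcal Q$ and $i\leq d$.}
\]
\end{theo}

Our last result shows that (b) is the right moment condition.

\begin{theo}\label{T3}
Let $R=\F_p[t,t^{-1}]$, and let $x\in(\F_p^d)^\Z$ be non-zero with finite support. Let $\mu_0$ be a finitely supported law satisfying (a), and let $K$ be a random non-negative integer. Take for $\mu$ the average of $\mu_0$ and of the law of $\mathrm{diag}(t,\dots,t,t^{1-d})^K$. If $\E[K]<\infty$, the trajectory is almost surely equidistributed for the Haar measure. If $\E[K]=\infty$, then $\delta_0$ is almost surely a limit point of its empirical measures.
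\end{theo}

For $R=\Z$, Theorem \ref{T1} belongs to the finite-dimensional theory recalled above, which also covers thin groups. We do not treat thin groups here, and we do not estimate $\mathcal Q$ and $n_0$ in terms of $\delta$. For the rings $\Z[t]$ and $\F_p[t_1,t_2]$, Theorems \ref{T1} and \ref{T2} appear to be new even when $\mu$ has finite support.

The picture behind these results is easiest to see for automata, where $-\log\rho(X_n)$ is comparable to the radius of the empty window around the origin. We show that a large window shrinks at a positive speed, whatever the configuration outside it. The radius is then dominated by a reflected random walk with negative drift, whose ascending barriers are tight. When the mean is infinite, a single jump from time to time exceeds the sum of all the others, and the drift cannot close the window which it opens.

The main work is the proof of this drift (Proposition \ref{P1}). We cut $G_n$ into blocks and compare $G_nx$ with the family of all products of one entry from each block, applied to $x$. These entries commute, so the growth of the family can be read on the Berkovich spectrum of $R$, where one meets matrices of size $d$ over valued fields. An anti-concentration estimate then shows that little is lost in going back to the true matrix product.

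\section{Proof of the theorems.}

Until the last paragraph of Section \ref{S4}, we assume that (a) and (b) hold and that $\mu$ is aperiodic. We write $\mu^n$ for the law of $G_n$. The function $\|\cdot\|$ is subadditive and submultiplicative, and $\|g^{-1}\|\leq d^2\|g\|^{d-1}$ on $\SL_d(R)$. Therefore
\[
w(g)=\log\|g\|+\log\|g^{-1}\|
\]
is non-negative, satisfies $w(gg')\leq w(g)+w(g')$, and has a finite mean $\bar w=\E[w(g_1)]$.

\subsection{Averages over elementary matrices.}

Let $\lambda$ be a finitely supported law on $\Gamma_+$. By aperiodicity, each element of $\Gamma_+$ is charged by $\mu^m$ for all large $m$. Hence $\mu^m=\theta\lambda+(1-\theta)\lambda'$ for some $m\geq1$, some $\theta\in(0,1)$ and some law $\lambda'$. For $n\geq mT$, we obtain
\begin{equation}\label{insert}
\mu^n=\sum_{j<T}\theta(1-\theta)^j\,\lambda'^{\,j}*\lambda*\mu^{n-(j+1)m}+(1-\theta)^T\lambda'^{\,T}*\mu^{n-mT}.
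\end{equation}
In particular, if a family $\mathcal A$ of subsets of $\Gamma$ is stable under left and right translations, then
\begin{equation}\label{family}
\limsup_{n\to\infty}\sup_{A\in\mathcal A}\mu^n(A)\leq\sup_{A\in\mathcal A}\lambda(A).
\end{equation}
We now construct suitable laws $\lambda$.

\begin{lemm}\label{L1}
For every $\delta>0$, there is a non-empty finite set $\Phi\subset I_0$ such that $|\Phi\cap(r+H)|\leq\delta|\Phi|$ for all $r\in R$ and all ideals $H$ of infinite index.
\end{lemm}

\begin{proof}
Fix an integer $M\geq2/\delta$. We claim that some finite set $D\subset I_0$ meets at least $M$ cosets of every ideal of infinite index. Otherwise, let finite sets $D_j$ increase to $I_0$, and let $H_j$ be an ideal of infinite index such that $D_j$ meets fewer than $M$ of its cosets. Along a subsequence, the indicator functions of the $H_j$ converge pointwise to that of an ideal $H$. Among any $M$ elements of $I_0$, two are congruent modulo $H$, so $H$ has finite index. But $H$ is finitely generated, so $H\subset H_j$ for large $j$ in the subsequence, which is absurd.

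As $I_0$ is an abelian group, it contains a finite F\o lner set $\Phi$ with $|\Phi+D|\leq2|\Phi|$. The set $\Phi+D$ contains $M$ disjoint translates of $\Phi\cap(r+H)$, and the lemma follows.
\end{proof}

For $r$, $(a_i)_{i\neq1}$ and $(b_j)_{j\neq2}$ in $I_0$, set $a_1=b_2=1$ and
\[
\gamma(a,b,r)=\prod_{i\neq1}e_{i1}(a_i)\cdot e_{12}(r)\cdot\prod_{j\neq2}e_{2j}(b_j)\in\Gamma_+ .
\]
The first product has first column $(a_i)$ and the last one has second row $(b_j)$. Thus
\begin{equation}\label{gamma}
\gamma(a,b,r)=\gamma(a,b,0)+r\sum_{i,j}a_ib_jE_{ij}.
\end{equation}
We say that an $R$-module $V$ has \emph{no finite part} if $Rv$ is infinite for every $v\neq0$ in $V$.

\begin{lemm}\label{L2}
Let $\Phi$ be as in Lemma \ref{L1}, and let $r$, $(a_i)_{i\neq1}$, $(b_j)_{j\neq2}$ be independent and uniform on $\Phi$. If $V$ has no finite part and $l:M_d(R)\to V$ is $R$-linear and non-zero, then
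\[
\P\Big\{\sum_{i,j}a_ib_j\,l(E_{ij})=0\Big\}\leq2\delta\qquad\text{and}\qquad\P\{l(\gamma(a,b,r))=0\}\leq3\delta .
\]
\end{lemm}

\begin{proof}
Let $v_0,v_1,\dots,v_m\in V$ be not all zero, and let the $s_i$ be independent and uniform on $\Phi$. Then $v_0+\sum s_iv_i$ vanishes with probability at most $\delta$. This is clear if only $v_0$ is non-zero. If $v_i\neq0$ for some $i\geq 1$, then, given the other variables, $s_i$ has to lie in a fixed coset of the annihilator of $v_i$, which has infinite index. We apply this remark to $b$ in a non-zero row of the matrix $(l(E_{ij}))$, then to $a$, and finally to $r$ by means of (\ref{gamma}).
\end{proof}

The next lemma is an estimate of Weyl type. Averages of this kind underlie the classification results of \cite{LL,St}. What matters for us is that $\mathcal Q$ does not depend on $\varepsilon$.

\begin{lemm}\label{L3}
For every $\delta>0$, there is a finite set $\mathcal Q\subset R$, generating an ideal of finite index, with the following property. For every $\varepsilon>0$, there is a finitely supported law $\lambda$ on $\Gamma_+$ such that
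\[
\Big|\sum_\gamma\lambda(\gamma)\,\chi\Big(\sum_{i,j}Y_{ij}(\gamma_{ij})\Big)\Big|\leq3\delta
\]
for all $Y\in\hR^{d\times d}$ satisfying $\max_{q\in\mathcal Q,\,i,\,j}\rho(qY_{ij})\geq\varepsilon$.
\end{lemm}

\begin{proof}
The module $F$ is countable, since $R$ has countably many ideals and each ideal of finite index annihilates a finite subgroup of $\hR$. Moreover, $\hR/F$ has no finite part. Indeed, if $Iy\subset F$ for an ideal $I$ of finite index, then $Iy$ is finitely generated, hence finite, and so $Ry$ is finite.

Let $a,b$ be as in Lemma \ref{L2} and put $y_{ab}=\sum a_ib_jY_{ij}$. Let $\mathcal K$ be the set of those $Y$ for which $y_{ab}$ vanishes on $I_0$ with probability greater than $2\delta$. This set is a finite union of closed subgroups. A character which vanishes on $I_0$ lies in $F$, so Lemma \ref{L2} with $V=\hR/F$ gives $\mathcal K\subset F^{d\times d}$. Since a countable compact group is finite, $\mathcal K$ is finite. Its annihilator thus has finite index, and we let $\mathcal Q$ be a finite set of generators of this ideal.

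Let $(\Phi_m)$ be a F\o lner sequence in $I_0$. Let $\lambda_m$ be the law of $\gamma(a,b,r)$, where $r$ is now uniform on $\Phi_m$. By (\ref{gamma}), the quantity to be bounded is at most
\begin{equation}\label{weyl}
\E\,\Big|\frac1{|\Phi_m|}\sum_{r\in\Phi_m}\chi(y_{ab}(r))\Big| .
\end{equation}
Suppose that no $\lambda_m$ is suitable, and let $Y^m$ be a counterexample for $\lambda_m$. Along a subsequence, $Y^m$ converges to some $Y$. As $\rho$ is continuous, $Y\notin\mathcal K$. So, with probability at least $1-2\delta$, there is $r_0\in I_0$ with $y_{ab}(r_0)\neq0$. For such $(a,b)$, the inner average in (\ref{weyl}) at $Y^m$ has modulus at most
\[
\frac{|\Phi_m\triangle(\Phi_m+r_0)|}{|\Phi_m|\;|\chi(y^m_{ab}(r_0))-1|},
\]
which tends to $0$. The upper limit of (\ref{weyl}) is therefore at most $2\delta$, a contradiction.
\end{proof}

\subsection{Expanding seminorms.}

Let $S=\{2,t_1,\dots,t_k\}\subset R$. An \emph{expanding seminorm} on an $R$-module $V$ is a function $N:V\to[0,\infty)$ such that, for all $u,v\in V$ and $r\in R$,
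\[
N(u+v)\leq N(u)+N(v),\qquad N(rv)\leq\|r\|N(v),\qquad\max_{s\in S}N(sv)\geq2N(v).
\]
We shall see that these functions describe the geometry of $\hR$ near $0$. They are stable under positive multiples, finite maxima, pointwise limits, and composition with $R$-linear maps. On a free module of finite rank, those whose maximum on a given basis equals $1$ form a sequentially compact set for pointwise convergence.

For $x\in V^d$, we put $N(x)=\max_iN(x_i)$, so that $N(gx)\leq\|g\|N(x)$. For a finite set $A\subset R$, we put $N(Av)=\max_{a\in A}N(av)$, which is again an expanding seminorm in $v$. Products and powers of such sets are taken elementwise, with $A^0=\{1\}$. Finally, $[B]$ denotes the set of entries of $B\in\SL_d(R)$. From $1=\sum_j(B^{-1})_{1j}B_{j1}$, we get
\begin{equation}\label{entries}
\|B^{-1}\|^{-1}N(v)\leq N([B]v)\leq\|B\|N(v).
\end{equation}

\begin{lemm}\label{L4}
For every $\eta>0$, there are $\ell_0\geq1$ and $C\geq1$ such that, for every expanding seminorm $N$ on a module $V$, every $x\in V^d$ and every $B\in\SL_d(R)$,
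\[
\P\{N(BG_{\ell_0}x)<C^{-1}N([B]x)\}\leq\eta .
\]
\end{lemm}

\begin{proof}
The function $N'(h)=N(Bhx)$ is an expanding seminorm on $M_d(R)$, and $\max_{i,j}N'(E_{ij})=N([B]x)$. It is thus enough to bound $\P\{N'(G_{\ell_0})<C^{-1}\}$ for all expanding seminorms $N'$ on $M_d(R)$ with $\max N'(E_{ij})=1$.

Let $\mathcal A$ be the family of the sets $\Gamma\cap\ker l$, where $l$ is a non-zero $R$-linear map from $M_d(R)$ to a module with no finite part. It is stable under translations. By Lemma \ref{L2} with $\delta=\eta/6$ and by (\ref{family}), there is $\ell_0$ such that $\mu^{\ell_0}(A)<\eta$ for all $A\in\mathcal A$.

If no constant $C$ were suitable, we could find normalized $N'_j$ such that $\P\{N'_j(G_{\ell_0})<1/j\}>\eta$. A subsequential limit $N'$ would satisfy $\P\{N'(G_{\ell_0})=0\}\geq\eta$, by Fatou's lemma. Now $\{N'=0\}$ is a proper submodule. The quotient by this submodule has no finite part, because $N'$ is unbounded on $Rh$ whenever $N'(h)>0$. This contradicts the choice of $\ell_0$.
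\end{proof}

Let $\mathcal Z$ be the set of expanding seminorms on $R$ which are multiplicative and take the value $1$ at $1$. We write them $|\cdot|_z$, for $z\in\mathcal Z$. The set $\mathcal Z$ is compact for pointwise convergence. Put $|g|_z=\max_{i,j}|g_{ij}|_z$. The function $g\mapsto d|g|_z$ is submultiplicative. For $g\in\SL_d(R)$, Cramer's formulas and (\ref{entries}) give
\begin{equation}\label{cramer}
d|g|_z\geq1,\qquad|g^{-1}|_z\leq(d-1)!\,|g|_z^{d-1},\qquad\big|\log|g|_z\big|\leq w(g).
\end{equation}
We need Furstenberg's positivity theorem uniformly on $\mathcal Z$. The valued fields involved need not be locally compact, so we give a direct proof. For $\SL_2$ over one such field, see Dujardin and Favre \cite{DF}.

\begin{lemm}\label{L5}
There is $c_0>0$ such that $\E[\log|G_n|_z]\geq c_0n-\log d$ for all $n\geq1$ and $z\in\mathcal Z$.
\end{lemm}

\begin{proof}
We first show that, for each $z\in\mathcal Z$,
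\begin{equation}\label{unbounded}
\lim_{n\to\infty}\E[\log|G_n|_z]=\infty .
\end{equation}
The seminorm $|\cdot|_z$ is unbounded, so it does not vanish on $I_0$, and by multiplicativity it is unbounded on $I_0$. Fix $T>1$. For $r\in I_0$, the matrix $h=e_{12}(r)e_{21}(r)$ has trace $d+r^2$. Suppose that $g,g'\in\Gamma$ satisfy both $|gg'|_z\leq T$ and $|ghg'|_z\leq T$. Since $ghg^{-1}=(ghg')(gg')^{-1}$, we get $|d+r^2|_z\leq d^2(d-1)!\,T^d$. We choose $r$ so that this inequality fails. Then $\lambda=\frac12(\delta_1+\delta_h)$ gives mass at most $1/2$ to every two-sided translate of $\{g\in\Gamma:|g|_z\leq T\}$. By (\ref{family}), $\limsup_n\P\{|G_n|_z\leq T\}\leq1/2$. As $T$ is arbitrary and $|G_n|_z\geq1/d$, this proves (\ref{unbounded}).

Next, take $\ell_0$ and $C$ from Lemma \ref{L4} with $\eta=1/(2d)$. Fix $B\in\SL_d(R)$ and $x\in R^d$ with $|x|_z>0$. Put $\beta=\log(d|B|_z)\geq0$ and
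\[
\xi=\log|BG_{\ell_0}x|_z-\log|x|_z .
\]
By multiplicativity, $|[B]x|_z=|B|_z|x|_z$. Hence $\xi\geq\beta-\log(dC)$ with probability at least $1-\eta$. In all cases, (\ref{cramer}) gives $\xi\geq-(d-1)\beta-\log d!-w(G_{\ell_0})$. Therefore
\begin{equation}\label{gain}
\E[\xi]\geq(1-d\eta)\beta-C'=\tfrac12\log(d|B|_z)-C',
\end{equation}
where $C'=\log(dC)+\log d!+\ell_0\bar w$.

By dominated convergence, $\E[\log|G_\ell|_z]$ is continuous in $z$. In view of (\ref{unbounded}) and of the compactness of $\mathcal Z$, there is $\ell_1$ such that each $z$ admits some $\ell\leq\ell_1$ with $\E[\log(d|G_\ell|_z)]\geq2C'+2$. Start from $x=(1,0,\dots,0)$ and apply (\ref{gain}) $m$ times, with independent matrices $B$ of law $\mu^\ell$. This yields $\E[\log|G_{m(\ell+\ell_0)}|_z]\geq m$ for all $m$. The sequence $\E[\log(d|G_n|_z)]$ is subadditive, so the lemma holds with $c_0=1/(\ell_0+\ell_1)$.
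\end{proof}

To pass from $\mathcal Z$ to arbitrary expanding seminorms, we use the following result of Berkovich \cite[Theorem 1.3.1]{Be}, stated here before completion. \emph{Let $\|\cdot\|'$ be a subadditive and submultiplicative seminorm on a commutative ring, with $\|1\|'=1$. For every element $s$, there is a multiplicative seminorm $|\cdot|\leq\|\cdot\|'$ such that $|1|=1$ and $|s|=\lim_n(\|s^n\|')^{1/n}$.} The next lemma is an analogue of the classical relation between the lower growth rate of commuting operators and their approximate point spectrum (see \cite{Mu}).

\begin{lemm}\label{L6}
Let $A\subset R$ be a finite set generating the unit ideal, and let $\beta>0$ be such that $\max_{a\in A}|a|_z>\beta$ for all $z\in\mathcal Z$. Then there is $j\geq1$ such that $N(A^jv)\geq\beta^jN(v)$ for every expanding seminorm $N$ and every $v$.
\end{lemm}

\begin{proof}
By compactness, the hypothesis still holds for some $\beta'>\beta$. Since $A$ generates the unit ideal, there is $\kappa\in(0,1)$ such that $N(Av)\geq\kappa\beta'N(v)$ for all $N$ and $v$.

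Suppose that for each $j$ there are $N_j$ and $v_j$ with $N_j(A^jv_j)<\beta^jN_j(v_j)$. Let $i_j\in\{0,\dots,j\}$ maximize $m_i=\beta'^{-i}N_j(A^iv_j)$. Then
\[
\kappa^{j-i_j}m_0\leq\kappa^{j-i_j}m_{i_j}\leq m_j<(\beta/\beta')^jm_0,
\]
so that $j-i_j\to\infty$. The functions $r\mapsto N_j(rA^{i_j}v_j)/N_j(A^{i_j}v_j)$ are expanding seminorms on $R$. By the choice of $i_j$, a subsequential limit $N$ of these functions satisfies
\[
N(1)=1\qquad\text{and}\qquad N(A^i)\leq\beta'^{\,i}\quad\text{for all }i\geq0 .
\]

Let $\|r\|'$ be the infimum of $\sum_n\|r_n\|\beta'^{\,i_n}$ over all finite decompositions $r=\sum_nr_na_n$ with $r_n\in R$, $i_n\geq0$ and $a_n\in A^{i_n}$. This is a subadditive and submultiplicative seminorm, and $N\leq\|\cdot\|'\leq\|\cdot\|$. In particular $\|1\|'=1$. Also, $\|a\|'\leq\beta'$ for $a\in A$.

As $N$ is expanding, $N(S^n)\geq2^n$ for all $n$. Consequently, some $s\in S$ satisfies $\lim_n(\|s^n\|')^{1/n}\geq2$, since otherwise all the elements of $S^n$ would have seminorm $O(\theta^n)$ for some $\theta<2$. Berkovich's theorem provides a multiplicative seminorm $|\cdot|\leq\|\cdot\|'$ with $|s|\geq2$. It belongs to $\mathcal Z$ and is at most $\beta'$ on $A$. This contradicts the choice of $\beta'$.
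\end{proof}

\begin{lemm}\label{L7}
Let $\ell\geq1$ and let $B_1,B_2,\dots$ be i.i.d.\ with law $\mu^\ell$. There is an integer $M\geq1$ such that, almost surely, for all large multiples $m$ of $M$,
\[
N([B_1]\cdots[B_m]v)\geq\exp\big(m(c_0\ell-\log d-4)\big)N(v)
\]
holds simultaneously for all expanding seminorms $N$ and all $v$.
\end{lemm}

\begin{proof}
Since $w(B_1)$ is integrable, we can choose an integer $M_0\geq1$ and integers $k_B\geq0$, finitely many of them non-zero, such that $k_B<M_0\mu^\ell(B)$ whenever $k_B>0$ and
\[
\sum_B\Big(\mu^\ell(B)-\frac{k_B}{M_0}\Big)w(B)\leq1 .
\]
The set $A=\prod_B[B]^{k_B}$ generates the unit ideal. For $z\in\mathcal Z$, Lemma \ref{L5} and (\ref{cramer}) give
\[
\log\max_{a\in A}|a|_z=\sum_Bk_B\log|B|_z\geq M_0(c_0\ell-\log d-1).
\]
Let $j$ be given by Lemma \ref{L6} for $\log\beta=M_0(c_0\ell-\log d-2)$, and set $M=jM_0$.

By the law of large numbers, if $m$ is a large multiple of $M$, each matrix $B$ occurs at least $mk_B/M_0$ times among $B_1,\dots,B_m$. Once these occurrences are removed, the sum of $w$ over the remaining matrices is at most $2m$. Since $R$ is commutative, $[B_1]\cdots[B_m]$ is the product of $A^{m/M_0}$ and of the sets $[B_i]$ for the remaining indices. Lemma \ref{L6} and (\ref{entries}) now give the lower bound $\beta^{m/M_0}e^{-2m}N(v)$.
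\end{proof}

\begin{prop}\label{P1}
Let $c_1=c_0/4$. For every $\eta>0$, there are arbitrarily large integers $n$ such that, for every expanding seminorm $N$ on a module $V$ and every $x\in V^d$ with $N(x)>0$,
\[
\P\{N(G_nx)\geq e^{c_1n}N(x)\}\geq1-\eta .
\]
\end{prop}

\begin{proof}
Choose $\eta'>0$ with $\eta'\bar w\leq\eta c_0/16$, and take $\ell_0$ and $C$ from Lemma \ref{L4} for $\eta'$. Then choose $\ell\geq\ell_0$ so large that
\[
\log C+\ell_0\bar w\leq\eta c_0\ell/16\qquad\text{and}\qquad\log d+4\leq c_0\ell/4 .
\]
For $n=m(\ell+\ell_0)$, write $G_n=B_mD_m\cdots B_1D_1$ with independent factors, the $B_i$ having law $\mu^\ell$ and the $D_i$ law $\mu^{\ell_0}$. Define
\[
x^0=x,\qquad x^i=B_iD_ix^{i-1},\qquad N_i(v)=N([B_{i+1}]\cdots[B_m]v),
\]
with $N_m=N$. Each $N_i$ is an expanding seminorm which depends only on the matrices $B_j$. Put
\[
\Delta_i=\log N_{i-1}(x^{i-1})-\log N_i(x^i)=\log\frac{N_i([B_i]x^{i-1})}{N_i(B_iD_ix^{i-1})},
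\]
so that
\begin{equation}\label{telescope}
\log N(G_nx)=\log N([B_1]\cdots[B_m]x)-\sum_{i=1}^m\Delta_i .
\end{equation}

By (\ref{entries}), we always have $\Delta_i\leq w(B_i)+w(D_i)$. Conditionally on all the $B_j$ and on $D_1,\dots,D_{i-1}$, Lemma \ref{L4} applied to $N_i$ shows that $\Delta_i>\log C$ with probability at most $\eta'$. Hence
\[
\E[\Delta_i^+]\leq\log C+\eta'\ell\bar w+\ell_0\bar w\leq\eta c_0\ell/8 .
\]
By Markov's inequality, $\sum_i\Delta_i\leq c_0m\ell/4$ with probability at least $1-\eta/2$.

Now let $m$ be a large multiple of the integer $M$ of Lemma \ref{L7}, how large being independent of $N$ and $x$. With probability at least $1-\eta/2$, the first term on the right of (\ref{telescope}) is at least $\log N(x)+3c_0m\ell/4$. On the intersection of the two events, $\log N(G_nx)-\log N(x)\geq c_0m\ell/2\geq c_1n$.
\end{proof}

\subsection{Recurrence away from the origin.}

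The function $\rho$ is continuous and subadditive on $\hR$, vanishes only at $0$, and satisfies $\rho(ry)\leq\|r\|\rho(y)$. Moreover,
\begin{equation}\label{expand}
\rho(y)\leq1/4\quad\Longrightarrow\quad\max_{s\in S}\rho(sy)\geq2\rho(y).
\end{equation}
Indeed, the supremum defining $\rho(y)$ is attained at some $\alpha$. If $\alpha_i\geq1$ for some $i$, then $\rho(t_iy)\geq2\rho(y)$. If $\alpha=0$, then $\rho(2y)\geq\langle2y(1)\rangle=2\rho(y)$. A similar analysis of $\hR$ near $0$ appears in Shalom's proof of relative property (T) \cite{Sh}.

We now use $-\log\rho$ as a Lyapunov function. This is the strategy of Eskin and Margulis \cite{EM}, which was adapted to first moments by B\'enard and de Saxc\'e \cite{BdS}.

\begin{prop}\label{P2}
There are $c_2>0$ and a function $\psi$, with $\psi(\varepsilon)\to0$ as $\varepsilon\to0$, such that for all $\varepsilon>0$,
\begin{equation}\label{rec1}
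\limsup_{n\to\infty}\ \sup\big\{\P\{\rho(G_nx)<\varepsilon\}\;:\;x\in\X,\ \rho(x)\geq e^{-c_2n}\big\}\leq\psi(\varepsilon),
\end{equation}
and, for each $x\neq0$, almost surely,
\begin{equation}\label{rec2}
\limsup_{n\to\infty}\frac1n\#\{i<n:\rho(G_ix)<\varepsilon\}\leq\psi(\varepsilon).
\end{equation}
\end{prop}

\begin{proof}
Let $f=-\log\rho$ on $\X\setminus\{0\}$. Then $f\geq0$ and $|f(gx)-f(x)|\leq w(g)$. Put $W_m=w(g_1)+\dots+w(g_m)$. Choose $\eta\in(0,1)$ with $\eta(c_1/2+2\bar w)\leq c_1/4$. Since $W_m/m\to\bar w$ in $L^1$, we can fix an integer $m$ for which Proposition \ref{P1} holds with $\eta/2$ in place of $\eta$, and such that $\E[(W_m-2\bar wm)^+]<c_1m/4$.

We claim that there is $L>0$ such that
\begin{equation}\label{drift}
f(x)\geq L\quad\Longrightarrow\quad\P\{f(G_mx)-f(x)>-c_1m/2\}\leq\eta .
\end{equation}
If not, there are non-zero points $x^j$ with $\rho(x^j)\to0$ for which this probability exceeds $\eta$. Define
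\[
N_j(v)=\rho\Big(\sum_iv_ix^j_i\Big)\Big/\rho(x^j),\qquad v\in R^d .
\]
We have $N_j(v)\leq\sum_i\|v_i\|$, so a subsequence converges pointwise to a function $N$. For fixed $v$, (\ref{expand}) applies to $\sum_iv_ix_i^j$ when $j$ is large. Therefore $N$ is an expanding seminorm on $V=R^d$. Let $\mathbf e\in V^d$ be the canonical basis of $V$. Then $N(\mathbf e)=1$, and $\rho(gx^j)/\rho(x^j)\to N(g\mathbf e)$ for every $g$. By Fatou's lemma, $\P\{N(G_m\mathbf e)\leq e^{c_1m/2}\}\geq\eta$. This contradicts the choice of $m$ and proves (\ref{drift}).

Choose $T>0$ with $\P\{W_m-T>-c_1m/2\}\leq\eta$, and let $\tilde f=(f-L-T)^+$. For $x\neq0$, set $\xi=f(G_mx)-f(x)$ if $f(x)\geq L$, and $\xi=W_m-T$ otherwise. In both cases,
\[
\tilde f(G_mx)\leq(\tilde f(x)+\xi)^+,\qquad\xi\leq W_m,\qquad\P\{\xi>-c_1m/2\}\leq\eta .
\]
Thus $\xi$ is stochastically dominated by a variable $\zeta\geq-c_1m/2$ such that $\P\{\zeta>u\}=\min(\eta,\P\{W_m>u\})$ for $u\geq-c_1m/2$. The law of $\zeta$ does not depend on $x$, and
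\[
\E[\zeta]\leq-c_1m/2+\eta(c_1/2+2\bar w)m+\E[(W_m-2\bar wm)^+]<0 .
\]

By successive quantile couplings on an enlarged probability space, we obtain i.i.d.\ copies $(\zeta_j)_{j\in\Z}$ of $\zeta$ such that $\tilde f(X_{(j+1)m})\leq(\tilde f(X_{jm})+\zeta_{j+1})^+$ for all $j\geq0$. Iterating this inequality gives
\[
\tilde f(X_{jm})\leq\max\big(f(x)+\zeta_1+\dots+\zeta_j,\ U_j\big),\qquad U_j=\sup_{i\leq j}(\zeta_{i+1}+\dots+\zeta_j),
\]
where an empty sum is $0$. The sequence $(U_j)$ is stationary and ergodic, and it is finite because $\E[\zeta]<0$. Let $W^{(j)}$ be the sum of $w(g_i)$ over $jm<i\leq(j+1)m$. For $jm\leq n<(j+1)m$, on the event $\{f(x)+\zeta_1+\dots+\zeta_j\leq0\}$, we have
\[
f(X_n)\leq L+T+U_j+W^{(j)} .
\]
For fixed $x$, this event almost surely holds for all large $j$. If $c_2=|\E[\zeta]|/(4m)$, its probability also tends to $1$ uniformly over the points with $f(x)\leq c_2n$. Set
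\[
\psi(\varepsilon)=\P\{U_0>u\}+\P\{W_m>u\},\qquad u=\tfrac12\big(\log(1/\varepsilon)-L-T\big).
\]
Then (\ref{rec1}) follows at once, and (\ref{rec2}) follows from the ergodic theorem.
\end{proof}

\subsection{Proof of Theorems \ref{T1} and \ref{T2}.}\label{S4}

\begin{proof}[Proof of Theorem \ref{T2}]
Let $c=c_2/2$ and $\delta'=\delta/6$. We make our choices in the following order. Take $\mathcal Q$ from Lemma \ref{L3} for $\delta'$. Choose $\varepsilon$ with $\psi(\varepsilon)\leq\delta'$. Take the corresponding law $\lambda$ from Lemma \ref{L3}, and $m,\theta,\lambda'$ as in (\ref{insert}). Finally, choose $T$ with $(1-\theta)^T\leq\delta'$. Let $\mathcal E_n$ be the set of pairs $(x,v)$ such that $\rho(qv_ix)\geq e^{-cn}$ for some $q\in\mathcal Q$ and some $i$.

Fix $B\in\Gamma$ and $j<T$. Put $n'=n-(j+1)m$, and let $\gamma$ have law $\lambda$ and be independent of $G_{n'}$. With $v'=B^{\mathsf T}v$, we have
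\[
\chi_v(B\gamma G_{n'}x)=\chi\Big(\sum_{i,l}Y_{il}(\gamma_{il})\Big),\qquad\text{where }Y_{il}=v'_i\,(G_{n'}x)_l .
\]
If $(x,v)\in\mathcal E_n$, then $v=(B^{-1})^{\mathsf T}v'$ shows that there are $q\in\mathcal Q$ and $i$ with
\[
\rho(qv'_ix)\geq e^{-cn}/\|B^{-1}\|\geq e^{-c_2n'} .
\]
The last inequality holds for $n$ large, depending only on $B$ and $j$. Since $R$ is commutative, the $i$-th row of $qY$ is $G_{n'}(qv_i'x)$. Combining Lemma \ref{L3} with (\ref{rec1}), we find
\[
\limsup_{n\to\infty}\sup_{(x,v)\in\mathcal E_n}\big|\E[\chi_v(B\gamma G_{n'}x)]\big|\leq3\delta'+\psi(\varepsilon)\leq4\delta' .
\]
We integrate over $B$ with respect to $\lambda'^{\,j}$, using Fatou's lemma, and sum over $j$ according to (\ref{insert}). This gives
\[
\limsup_{n\to\infty}\sup_{(x,v)\in\mathcal E_n}\big|\E[\chi_v(G_nx)]\big|\leq5\delta'<\delta,
\]
which is the assertion of the theorem.
\end{proof}

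\begin{proof}[Proof of Theorem \ref{T1}]
It suffices to test both convergences on each of the countably many characters $\chi_v$. Let $J=J(x)$.

If $v\in J^d$, then $\chi_v(X_n)$ is a function of $\pi(X_n)$, which is a Markov chain on the finite set $O$. This chain is doubly stochastic and aperiodic. It is also irreducible, because a semigroup of permutations of a finite set is a group. It therefore equidistributes on $O$, both in law and along trajectories. This gives the limit $\int\chi_v\,d\nu_x$.

If $v\notin J^d$, then $\chi_v$ is non-trivial on $\ker\pi$, so $\int\chi_v\,d\nu_x=0$. Fix $\delta>0$, and take $\mathcal Q$ and $n_0$ from Theorem \ref{T2}. For some $i$ we have $v_ix\notin F^d$. Since $\mathcal Q$ generates an ideal of finite index, there is $q\in\mathcal Q$ such that $x'=qv_ix\neq0$. Theorem \ref{T2} shows that $|\E[\chi_v(X_n)]|\leq\delta$ for all large $n$. This proves the convergence in law.

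For the trajectories, let $m\geq n_0$ and $\varphi(y)=\E[\chi_v(G_my)]$. By Theorem \ref{T2}, $|\varphi(X_n)|\leq\delta$ unless $\rho(G_nx')<e^{-cm}$. Along each residue class of $n$ modulo $m$, the variables $\chi_v(X_{n+m})-\varphi(X_n)$ are bounded martingale differences, so their averages tend to $0$ almost surely. In view of (\ref{rec2}),
\[
\limsup_{n\to\infty}\Big|\frac1n\sum_{j<n}\chi_v(X_j)\Big|\leq\delta+\psi(e^{-cm})\quad\text{almost surely.}
\]
We let $m\to\infty$ and then $\delta\to0$.

It remains to remove aperiodicity from the almost sure statement. The law $\frac12(\delta_1+\mu)$ is aperiodic, satisfies (a) and (b), and generates the same group. Its trajectory is obtained by repeating each $X_j$ a number $\tau_j$ of times, where the $\tau_j$ are i.i.d.\ geometric variables of mean $2$, independent of the walk. Almost surely, $\sum_{j<n}\tau_j\sim2n$ and $\sum_{j<n}(\tau_j-2)\chi_v(X_j)=o(n)$. The result for $\frac12(\delta_1+\mu)$ thus implies the result for $\mu$.
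\end{proof}

\subsection{Proof of Theorem \ref{T3}.}

Exceptionally large steps were used by P\'eneau and Sert \cite{PS} to produce escape of mass in the space of lattices. Here the mechanism can be followed on the support of the configuration.

\begin{proof}[Proof of Theorem \ref{T3}]
We have $J(x)=0$, and (b) holds if $\E[K]<\infty$. The first assertion thus follows from Theorem \ref{T1}. Assume now that $\E[K]=\infty$.

Let $\sigma_i-1$ be the largest absolute value of an exponent of $t$ in the entries of $g_i$. The $\sigma_i$ are i.i.d.\ copies of a variable $\sigma\geq1$ with infinite mean. If $\sigma_i$ exceeds a constant depending on $\mu_0$, then $g_i$ is one of the diagonal matrices, and it translates each layer by at least $\sigma_i/d$ sites. Every step $g_j$ has range less than $\sigma_j$. So, if $x$ is supported in $[-L,L]$ and $\sigma_i$ exceeds this constant, then for $n\geq i$ the configuration $X_n$ vanishes at all sites of modulus less than
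\begin{equation}\label{hole}
\frac{\sigma_i}{d}-L-\sum_{j\leq n,\ j\neq i}\sigma_j .
\end{equation}

Let $m(u)=\E[\min(\sigma,u)]$ for $u>0$. Both $m(u)$ and $u/m(u)$ are continuous, non-decreasing and unbounded. We use the following fact, which goes back to Erickson \cite{Er}:
\begin{equation}\label{erickson}
\E[\sigma/m(\sigma)]=\infty .
\end{equation}
Indeed, $\min(\sigma,u)/m(u)$ has mean $1$, is at most $\sigma/m(\sigma)$, and tends to $0$ as $u\to\infty$. If (\ref{erickson}) failed, this would contradict dominated convergence.

Fix an integer $T\geq2$. Let $u_i$ be the smallest solution of $u/m(u)=2Ti$, so that $u_i\to\infty$, and define
\[
A_i=\{\sigma_i\geq2du_i\},\qquad C_i=A_i\cap\Big\{\sum_{j\leq Ti,\ j\neq i}\sigma_j<u_i\Big\}.
\]
The event $A_i$ contains $\{\sigma_i/m(\sigma_i)\geq4dTi\}$, so $\sum_i\P\{A_i\}=\infty$ by (\ref{erickson}). The second event in the definition of $C_i$ is independent of $A_i$. By Markov's inequality applied to the variables $\min(\sigma_j,u_i)$, it fails with probability at most $Ti\,m(u_i)/u_i=1/2$. Hence
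\[
\P\{C_i\}\geq\tfrac12\P\{A_i\},\qquad\P\{C_i\cap C_j\}\leq\P\{A_i\}\P\{A_j\}\quad(i\neq j).
\]
By the Kochen--Stone form of the Borel--Cantelli lemma \cite{KS}, infinitely many $C_i$ occur with probability at least $1/4$. This event is invariant under finite permutations of the $\sigma_j$, so it has probability $1$ by the Hewitt--Savage law.

When $C_i$ occurs and $i$ is large, (\ref{hole}) shows that $X_n$ vanishes at all sites of modulus less than $u_i-L$, for every $n\in[i,Ti]$. Almost surely, some limit point of the empirical measures therefore gives mass at least $1-1/T$ to $0$. The set of limit points is closed and $T$ is arbitrary, so this set contains $\delta_0$.
\end{proof}

\end{document}
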